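# Nonlinear displacement memory near the horizon of rotating black holes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the displacement memory of freely falling detectors near a non-extremal black hole horizon, together with the near-horizon BMS transformation that implements it. For a stationary black hole in any dimension, absorbing weak matter flux or gravitational waves, the superrotation and supertranslation are the unique solution of an elliptic system sourced by the absorbed fluxes. No expansion in the surface gravity or the spin is made. For waves the effect is quadratic in the amplitude, and is the horizon analogue of nonlinear memory. We solve for the memory of Kerr in spheroidal harmonics. For quadrupolar waves on Schwarzschild we obtain a parameter-free relation between magnetic memory and absorbed angular momentum, which agrees with a published nonlinear simulation. At arbitrary amplitude we prove a sharp bound on the memory in terms of elapsed time and area growth.

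## 1 Introduction

A burst of gravitational radiation permanently displaces test masses near null infinity. The displacement has a part sourced by matter and a nonlinear part sourced by the waves themselves [1]. It is implemented by a BMS supertranslation, which can be computed from the flux [2]. Horizons also carry supertranslations and superrotations [3], and a linearized shock wave excites them [4].

Bhattacharjee, Kumar and Bhattacharyya [5] studied the corresponding effect on detectors close to a horizon. Holding the horizon metric fixed, they obtained a displacement of first order in the distance to the horizon. In the non-extremal case they expanded in the surface gravity $\kappa$, and they found symmetry parameters for special cases. Rahman and Wald [6] defined memory through the separation of horizon generators. They found no relation of the kind known at null infinity between this memory, the horizon supertranslation and the fluxes. Adami et al. [7] related the change of the area element to the wave flux.

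Two recent papers come closest to ours. Cipriani, Donnay, Heissenberg and Herres [8] computed the linear memory of a particle plunging into Schwarzschild and identified it with a superrotation. They left the nonlinear memory as an open problem. Du, Kong, Mao, Tian and Zhang [9] observed nonlinear horizon memory numerically, again starting from Schwarzschild. Its magnetic part was quadratic in the amplitude for their packets with angular momentum, and cubic for those without.

Here we derive a law that covers both linear and nonlinear memory, with rotation and in any dimension. It fixes the supertranslation as well as the superrotation. Our tools are the Raychaudhuri and Damour equations [10]. Their use for infall problems and horizon symmetries comes from the membrane paradigm [11], and related flux-balance laws appear in [12]. The new step is to show that these equations, together with a stationary end state, determine the memory completely, and to solve them.

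Section 2 relates timelike detectors to the horizon metric. Section 3 derives the memory law and its relation with BMS symmetry. Section 4 solves it in four dimensions. Section 5 treats arbitrary amplitude, and Section 6 discusses the scope of the results. We set $G=1$.

## 2 Memory Effect at the Horizon

### 2.1 Near-Horizon Metric

Let the horizon be a smooth null hypersurface $\mathbb R\times\mathcal S$, where $\mathcal S$ is closed, connected and of dimension $n\ge1$. In Gaussian null coordinates,

$$
ds^2=-2\kappa\rho\,dv^2+2\,dv\,d\rho-4\rho\,\omega_A\,dv\,dx^A+(q_{AB}+\rho\lambda_{AB})dx^Adx^B+O(\rho^2). \tag{2.1}
$$

The function $\theta_A$ of [5] equals $-2\omega_A$. We choose $v$ so that $\kappa>0$ is constant, which means that $e^{\kappa v}$ is an affine parameter. A change of temperature is absorbed in the normalization of $v$, which does not affect $q$ or $\omega$.

Write $\mu=\sqrt{\det q}$, and let $K_{AB}=\frac12\partial_vq_{AB}$ have trace $\Theta$ and trace-free part $\sigma_{AB}$. With $D_A$ the connection of $q$, the constraints are [10]

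$$
\partial_v\Theta-\kappa\Theta+K_{AB}K^{AB}+R_{vv}=0, \tag{2.2}
$$

$$
\partial_v(\mu\,\omega_A)=\mu\,(R_{vA}-D^BK_{AB}+D_A\Theta). \tag{2.3}
$$

On the horizon, $R_{vv}=8\pi T^M_{vv}$ and $R_{vA}=8\pi T^M_{vA}$ for any cosmological constant $\Lambda$.

We consider transitions between stationary eras. As $v\to\pm\infty$ we require $(q,\omega)\to(q_\pm,\omega_\pm)$ and $K\to0$. We also require $K$, $R_{vv}$ and $R_{vA}$ to be integrable in $v$. These conditions are imposed on all angular derivatives too. Equation (2.2) shows that $q$ must change whenever positive flux crosses the horizon.

### 2.2 Geodesic Deviation and Memory Effect

Detectors released from rest fall in quickly [6], so we launch them outward. Fix $v_1<v_2<v_*$ and put

$$
\rho_1(v)=e^{\kappa v}\big(1-e^{\kappa(v-v_*)}\big).
$$

At $v=v_1$, start a geodesic with $x^A=x_0^A$, $dx^A/dv=0$, $\rho=\delta\,\rho_1$ and $d\rho/dv=\delta\,\rho_1'$. For $\delta=0$ it is a generator. Smooth dependence on initial data gives $x^A=x_0^A+O(\delta)$ and $\rho=O(\delta)$ on $[v_1,v_2]$, and the same holds for derivatives in $v$ and $x_0$.

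The affinely parametrized tangent $u$ has $u^v=e^{-\kappa(v-v_1)}+O(\delta)$. Its conserved norm is

$$
u\cdot u=2e^{-2\kappa(v-v_1)}\Big(\frac{d\rho}{dv}-\kappa\rho\Big)+O(\delta^2).
$$

Since $\rho_1'-\kappa\rho_1=-\kappa e^{\kappa(2v-v_*)}$, conservation gives $\rho=\delta\rho_1+O(\delta^2)$. For small $\delta>0$ the geodesic is therefore timelike, with $|u\cdot u|$ of order $\delta$, and it stays outside the horizon on $[v_1,v_2]$.

Varying $x_0$ by $S^A$ gives the deviation vector $S^A\partial_A+O(\delta)$. Its product with $u$ is $O(\delta)$, so projection into the rest frame changes its squared length by $O(\delta^2)/|u\cdot u|=O(\delta)$. The proper separation $l$ thus obeys

$$
l^2(v_2)-l^2(v_1)=\big[q_{AB}(v_2)-q_{AB}(v_1)\big]S^AS^B+O(\delta). \tag{2.4}
$$

Take $\delta\to0$ first, and then $v_{1,2}\to\mp\infty$. The detectors measure the tensor $\frac12(q_+-q_-)$ of [6]. Their displacement is of order $\rho^0$, one order larger than the effect considered in [5].

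## 3 Near-Horizon Memory in Any Dimension

A finite superrotation $\Phi\in\mathrm{Diff}(\mathcal S)$ and a supertranslation $v\to v+T(x)$ act on stationary data by $(q,\omega)\to(\Phi^*q,\ \Phi^*\omega+\kappa\,dT)$. We use a supertranslation to set $D^A\omega_A=0$ in the early era.

From now on $q,\omega,\mu,D$ without arguments refer to that era. Let $\mathfrak k$ be the space of vector fields preserving both $q$ and $\omega$. We consider solutions depending on an amplitude $\varepsilon$, under three assumptions.

1. The early data are the member $p=0$ of a smooth finite-dimensional family $(q_p,\omega_p)$ of stationary horizons. Near $p=0$, coordinates on the family are given by the area $\mathcal A$ and the angular momenta $\mathcal J_W=-\frac1{8\pi}\int\mu_p\,\omega_{pA}W^A$, $W\in\mathfrak k$. This holds for non-extremal BTZ and Kerr. At Schwarzschild the parameters are $p=(\delta M,\vec a)$.
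2. The hole settles back into the family: $q_+=\Phi^*q_p$ and $\omega_+=\Phi^*\omega_p+\kappa\,dT$. Here $(\Phi,T,p)$ is smooth in $\varepsilon$ and trivial at $\varepsilon=0$.
3. $K=O(\varepsilon)$ and $R_{vv},R_{vA}=O(\varepsilon^2)$. They have Taylor expansions in $\varepsilon$ in the norm $\sup_v|\cdot|+\int|\cdot|\,dv$, with all angular derivatives.

Write $q(v)=q+\varepsilon h(v)+O(\varepsilon^2)$. Linear memory due to matter is the special case $h=0$, with small parameter $\varepsilon^2$.

### 3.1 Integrated Constraints

At first order (2.2) reads $\partial_v\Theta=\kappa\Theta$, whose only bounded solution is zero. Hence $h$ is trace-free, $\Theta=O(\varepsilon^2)$ and $\mu(v)=\mu+O(\varepsilon^2)$. Integrating (2.2) gives

$$
\ln\frac{\mu_+}{\mu}=\varepsilon^2e+O(\varepsilon^3),\qquad
e=\frac1\kappa\int dv\,\Big(R^{(2)}_{vv}+\frac14\dot h_{AB}\dot h^{AB}\Big), \tag{3.1}
$$

where a dot denotes $\partial_v$ and $(2)$ denotes the coefficient of $\varepsilon^2$.

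Next contract (2.3) with any $v$-independent vector field $W$ and integrate by parts:

$$
\int_{\mathcal S}(\mu_+\omega_+-\mu\,\omega)_AW^A=\int dv\int_{\mathcal S}\Big[\mu(v)R_{vA}W^A+\frac12\pi^{AB}\mathcal L_Wq_{AB}(v)\Big]. \tag{3.2}
$$

Here $\pi^{AB}=\mu(v)\,(K^{AB}-\Theta\,q^{AB}(v))$. Because $K^{AB}=-\frac12\partial_vq^{AB}(v)$, the estimates above give

$$
\pi^{AB}=-\mu\,\partial_v\Big[\frac12q^{AB}(v)+q^{AB}\ln\mu(v)\Big]+O(\varepsilon^3).
$$

Insert $\mathcal L_Wq(v)=\mathcal L_Wq+\varepsilon\mathcal L_Wh+O(\varepsilon^2)$ in (3.2). The first term multiplies a total $v$-derivative and depends only on the end states. The second gives $\frac14\varepsilon^2\mu\,\dot h^{AB}\mathcal L_Wh_{AB}$. With the matter term it contributes $\varepsilon^2\int\mu J_AW^A$, where

$$
J_A=\int dv\,\Big(R^{(2)}_{vA}+\frac14\dot h^{BC}D_Ah_{BC}-\frac12D_B(\dot h^{BC}h_{AC})\Big). \tag{3.3}
$$

Suppose that the leading change of $(\Phi,T,p)$ is $\varepsilon^k(Y,T,\delta p)$, with $k=1$ or $2$. Then $q_+-q=2\varepsilon^k\Sigma+O(\varepsilon^{k+1})$, where

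$$
\Sigma_{AB}=D_{(A}Y_{B)}+\tfrac12\delta_pq_{AB}. \tag{3.4}
$$

Since $W$ is arbitrary, (3.1) and (3.2) give for $k=2$

$$
\boxed{\;\Sigma^A{}_A=e,\qquad
D^B\Sigma_{AB}+\mathcal L_Y\omega_A+\kappa D_AT+\delta_p\omega_A=J_A-e\,\omega_A+D_Ae.\;} \tag{3.5}
$$

For $k=1$ they give the same equations with $e=J=0$.

### 3.2 Relation with BMS Symmetry

We now show that (3.5) determines $(Y,T,\delta p)$ for arbitrary smooth $e$ and $J$.

Integrate the first equation over $\mathcal S$. Contract the second with $W\in\mathfrak k$ and integrate. The terms with $D^B\Sigma_{AB}$, $DT$ and $De$ vanish because $W$ is Killing. The remaining $Y$-dependent terms combine into

$$
\int W^A\mathcal L_Y(\mu\omega)_A=-\int Y^A\mathcal L_W(\mu\omega)_A=0.
$$

What remains is

$$
\delta_p\mathcal A=\int\mu\,e,\qquad \delta_p\mathcal J_W=-\frac1{8\pi}\int\mu\,J_AW^A. \tag{3.6}
$$

By assumption 1, these equations fix $\delta p$.

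Write $Y=D\chi+U$ with $D_AU^A=0$. The first equation of (3.5) becomes $D^2\chi=e-\delta_p\ln\mu$, which is solvable by (3.6). The second becomes

$$
D^BD_{(A}U_{B)}+\mathcal L_U\omega_A+\kappa D_AT=F_A, \tag{3.7}
$$

with $F$ known. The second relation in (3.6) says that $F$ is orthogonal to $\mathfrak k$.

Equation (3.7) is a Stokes equation with pressure $T$ and a Coriolis term. Use $\mathcal L_U\omega=i_Ud\omega+d(U\cdot\omega)$ and test against divergence-free $W$:

$$
\mathfrak a(U,W):=\int\mu\,\big[D_{(A}U_{B)}D^AW^B-d\omega(U,W)\big]=-\int\mu\,F_AW^A.
$$

The Coriolis term is antisymmetric. Therefore, however fast the rotation,

$$
\mathfrak a(U,U)=\int\mu\,|D_{(A}U_{B)}|^2=\frac12\int\mu\,\big(|DU|^2-\mathcal R_{AB}U^AU^B\big),
$$

where $\mathcal R_{AB}$ is the Ricci tensor of $q$. This is a Gårding inequality on divergence-free $H^1$ fields, so the Fredholm alternative applies.

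Suppose $\mathfrak a(U,\cdot)=0$. Then $\mathfrak a(U,U)=0$, so $U$ is Killing. It follows that $i_Ud\omega$ is orthogonal to all divergence-free fields, so $\mathcal L_U\omega$ is exact. It is also divergence-free, since $\omega$ is and $U$ is Killing. Hence it vanishes and $U\in\mathfrak k$. Conversely, $\mathfrak k$ lies in the kernel.

The transposed form is obtained by $\omega\to-\omega$ and has the same kernel. So a weak solution $U$ exists, unique modulo $\mathfrak k$. The residual in (3.7) is then a gradient, which fixes $T$ up to a constant. Elliptic regularity makes both smooth.

Apply this with $k=1$. We find $\delta p=0$, $T$ constant and $Y\in\mathfrak k$. Composing $\Phi$ with the flow of $-\varepsilon Y$ removes this term and changes the late data only at order $\varepsilon^3$. We may therefore take $k=2$, which proves the following.

**Theorem 1.** *Under assumptions 1–3 there is no memory at order $\varepsilon$, and $q_+-q_-=2\varepsilon^2\Sigma+O(\varepsilon^3)$ with $\Sigma$ given by (3.4). The superrotation $Y$, the supertranslation $T$ and the parameter change $\delta p$ solve (3.5), with fluxes (3.1) and (3.3). For any smooth fluxes this system has a solution, unique up to adding an element of $\mathfrak k$ to $Y$ and a constant to $T$.*

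In particular, (3.5) supplies at leading order the relation between memory, supertranslation and flux sought in [6].

The theorem also fixes the $O(\rho)$ memory studied in [5]. On a stationary vacuum horizon [13],

$$
\kappa\lambda_{AB}=\mathcal R_{AB}-2D_{(A}\omega_{B)}-2\omega_A\omega_B-\frac{2\Lambda}{n}q_{AB}.
$$

If $\lambda$ settles as well, its change at order $\varepsilon^2$ is therefore

$$
\Delta\lambda_{AB}=\mathcal L_Y\lambda_{AB}+2\theta_{(A}D_{B)}T-2D_AD_BT+\delta_p\lambda_{AB}. \tag{3.8}
$$

This is the BMS variation used in [5] plus the change of parameters, with $Y$ and $T$ now determined for every $\kappa>0$.

In three dimensions $h=0$. For BTZ, (3.5) reduces to two quadratures:

$$
Y'=e-\frac{\delta r_+}{r_+},\qquad \kappa T'=J_\phi-\omega_\phi(Y'+e)-\delta_p\omega_\phi .
$$

## 4 Near-Horizon Memory for Four-Dimensional Black Holes

### 4.1 Rotating Case

For Kerr with $|a|<M$, put

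$$
x=\cos\theta,\quad R^2=r_+^2+a^2,\quad \Omega_H=\frac a{R^2},\quad \zeta=r_+-iax,\quad f=\frac{R^2(1-x^2)}{|\zeta|^2}.
$$

The angle $\phi$ is constant along generators. The horizon data are

$$
q=R^2\Big(\frac{dx^2}{f}+f\,d\phi^2\Big),\qquad \omega=-M\Omega_H\,[2+(xf)']\,d\phi .
$$

With orientation $d\theta\wedge d\phi$, the Gauss curvature $\mathcal K$ and the curl of $\omega$ combine into

$$
\Psi:=\mathcal K-i\,\mathrm{curl}\,\omega=\frac{2M}{\zeta^3}.
$$

The trace of $\Sigma$ is $e$, so only its trace-free part $s_{AB}$ is needed. Let $s=s_{11}+is_{12}$ in the orthonormal frame along $(\partial_\theta,\partial_\phi)$, and define $\mathcal D=\partial_x+(i/f)\partial_\phi$. Then

$$
D^AD^Bs_{AB}+i\,\mathrm{curl}(\mathrm{div}\,s)=R^{-2}\mathcal D^2(fs).
$$

We compute the change $\delta\Psi$ in two ways.

First, the variation of the curvature and the curl of (3.5) give

$$
\delta\mathcal K=D^AD^Bs_{AB}-\tfrac12D^2e-\mathcal Ke,\qquad
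\delta(\mathrm{curl}\,\omega)=-e\,\mathrm{curl}\,\omega+\mathrm{curl}(J-e\omega-\mathrm{div}\,s).
$$

Hence

$$
\delta\Psi=R^{-2}\mathcal D^2(fs)+G,\qquad G=-e\Psi-\tfrac12D^2e-i\,\mathrm{curl}(J-e\omega). \tag{4.1}
$$

Second, write $Y=y\,\partial_x+z\,\partial_\phi$. From (3.4) and $\delta\Psi=Y(\Psi)+\delta_p\Psi$,

$$
\begin{aligned}
e&=\partial_xy+\partial_\phi z+\text{const},\\
\bar s&=\tfrac12f\,\mathcal D(y/f+iz)+(\text{function of }x),\\
\zeta^4\delta\Psi&=6iMa\,y+(\text{linear function of }x).
\end{aligned}
$$

The first line gives $\mathcal Dy=e+i\partial_\phi(y/f+iz)+\text{const}$. The second then gives $f\mathcal D^2y=f\mathcal De+2i\partial_\phi\bar s$. Applying $f\mathcal D^2$ to the third, we obtain

$$
f\mathcal D^2(\zeta^4\delta\Psi)=6iMa\,f\mathcal De-12Ma\,\partial_\phi\bar s. \tag{4.2}
$$

This is the linearization of the type D horizon equation of [14]. For $a=0$ it is rotationally covariant, so it holds for any direction of $\delta\vec a$.

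Since $[\mathcal D,\zeta]$ is constant, $\mathcal D^2\zeta^4\mathcal D^2=\zeta^2\mathcal D^4\zeta^2$. Substitute (4.1) in (4.2) and set $u=(\zeta/\bar\zeta)s$. Using $f\zeta^2=R^2(1-x^2)\zeta/\bar\zeta$, we find

$$
\mathcal Tu+12M\Omega_H\,\partial_\phi\bar u=\mathcal N,\qquad \mathcal T=(1-x^2)\,\mathcal D^4\,(1-x^2), \tag{4.3}
$$

where the source depends only on the fluxes:

$$
\mathcal N=\frac{1-x^2}{\zeta^2}\Big[6iMa\,\mathcal De-\mathcal D^2(\zeta^4G)\Big]. \tag{4.4}
$$

On $e^{im\phi}$ we have $\mathcal D=\partial_x-m/(1-x^2)+am\Omega_H$. Thus $\mathcal T$ is the angular Teukolsky–Starobinsky operator at frequency $m\Omega_H$.

Let $U_{\ell m}={}_2S_{\ell m}(x;am\Omega_H)\,e^{im\phi}$ be the spin-weight 2 spheroidal harmonics, with ${}_2S_{\ell m}$ real. They form a complete set, orthonormal for $dx\,d\phi$. The angular identity of [15] states that

$$
\mathcal TU_{\ell m}=\mathcal C_{\ell m}\overline{U_{\ell,-m}},
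$$

where $\mathcal C_{\ell m}$ is the real angular Starobinsky constant. Its sign depends on the phase convention, and $|\mathcal C_{\ell0}|=(\ell-1)\ell(\ell+1)(\ell+2)$.

The operator $\mathcal T$ is symmetric for the bilinear pairing $\int u_1u_2\,dx\,d\phi$, so $\mathcal C_{\ell,-m}=\mathcal C_{\ell m}$. Expand $u=\sum u_{\ell m}U_{\ell m}$ and put $\mathcal N_{\ell m}=\int U_{\ell,-m}\,\mathcal N\,dx\,d\phi$. Pairing (4.3) with $U_{\ell,-m}$ gives

$$
\mathcal C_{\ell m}u_{\ell m}+12iMm\Omega_H\,\overline{u_{\ell,-m}}=\mathcal N_{\ell m}.
$$

With the conjugate of the equation for $-m$, this is a $2\times2$ linear system. Solving it proves the following.

**Theorem 2.** *For every subextremal Kerr black hole, the memory tensor of Theorem 1 has trace $e$ and trace-free part*

$$
\boxed{\;s=\frac{\bar\zeta}{\zeta}\sum_{\ell\ge2,\ |m|\le\ell}
\frac{\mathcal C_{\ell m}\,\mathcal N_{\ell m}-12iMm\Omega_H\,\overline{\mathcal N_{\ell,-m}}}
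{\mathcal C_{\ell m}^2+144M^2m^2\Omega_H^2}\;U_{\ell m}.\;} \tag{4.5}
$$

*No denominator vanishes.*

**Axial infall.** Consider an axisymmetric source confined to a northern polar cap, with energy $\delta M$ and no angular momentum. Put $b=a\Omega_H$ and $\beta=\delta\ln R^2=2\delta M/(\kappa R^2)$. Outside the cap, the first equation of (3.5) gives $y=-\beta(1+x)$. The $\phi$ component of the second is

$$
\tfrac12R^2(f^2z')'+(R^2y\,\omega_\phi)'+\delta_p(R^2\omega_\phi)=0.
$$

We have $1/f=1/(1-x^2)-b$ and $\delta b=-b(\beta+2\delta M/M)$. Integrating from the south pole gives

$$
z=2M\Omega_H\Big[\beta(3-4b)\ln(1-x)+\beta b(1-2b)\,x-b\Big(\beta b+\frac{\delta M}{M}\Big)x^2\Big]+\text{const}. \tag{4.6}
$$

Infall with no angular momentum thus leaves a permanent twist on a rotating horizon. This effect is absent for Schwarzschild.

### 4.2 Non-Rotating Case

Let $r=2M$ and decompose

$$
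Y_A=D_A\chi+\epsilon_{BA}D^B\psi,\qquad J_A=D_AJ^E+\epsilon_{BA}D^BJ^B.
$$

Then

$$
D^B\Sigma_{AB}=D_A\Big(D^2+\frac1{r^2}\Big)\chi+\frac12\epsilon_{BA}D^B\Big(D^2+\frac2{r^2}\Big)\psi .
$$

Equation (3.5) is solved mode by mode:

$$
\chi_\ell=-\frac{r^2e_\ell}{\ell(\ell+1)},\qquad
\kappa T_\ell=J^E_\ell+\frac{e_\ell}{\ell(\ell+1)},\qquad
\psi_\ell=-\frac{2r^2J^B_\ell}{(\ell-1)(\ell+2)}. \tag{4.7}
$$

Here $\ell\ge1$ in the first two formulas and $\ell\ge2$ in the third. For a point particle these reproduce the potentials of [8]. For waves they give the nonlinear memory. The magnetic memory vanishes at quadratic order exactly when $\mathrm{curl}\,J$ has no modes with $\ell\ge2$.

Now take electric quadrupolar waves. Then $h$ is the transverse trace-free projection of a symmetric trace-free $3\times3$ matrix $H(v)$, with $H(\pm\infty)=0$ by Theorem 1. Let $\hat n$ be the unit radial vector. Appendix A shows that

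$$
\delta\mathcal J_i=-\frac{r^2}{10}\int\epsilon_{ijk}(\dot HH)_{jk}\,dv,
$$

$$
\psi=-\frac{3r^2}{40}\int\Big[\hat n\cdot(\dot H\hat n\times H\hat n)-\frac15\epsilon_{ijk}\hat n_i(\dot HH)_{jk}\Big]dv. \tag{4.8}
$$

Three cases are of interest.

**A single profile.** If $H$ is a fixed matrix times a function of $v$, then $\psi=0$. This explains why the non-rotating packets of [9] have no quadratic magnetic memory.

**Modes with $m=\pm2$.** Take $H_{11}=-H_{22}=h_1(v)$ and $H_{12}=h_2(v)$, with the other independent entries zero. Put $I=\int(\dot h_1h_2-\dot h_2h_1)\,dv$. Then $\delta\mathcal J_z=-r^2I/5$, and the bracket in (4.8) integrates to $-\frac25IP_3(\cos\theta)$. Whatever the waveform,

$$
\boxed{\;\psi=-\frac3{20}\,\delta\mathcal J_z\,P_3(\cos\theta).\;} \tag{4.9}
$$

Our $\psi$ is the potential $B$ of [9]. In orthonormal harmonics, (4.9) gives

$$
|B_{30}|=\frac3{20}\sqrt{\frac{4\pi}7}\,|\delta\mathcal J_z|\approx0.201\,|\delta\mathcal J_z|,\qquad B_{3,\pm2}=0
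$$

at this order. The rotating run of [9] reports a final spin $\mathcal J/M^2=5.48\times10^{-3}$. For that value we predict $|B_{30}|/M^2=1.10\times10^{-3}$, which is the value reported there. That run also finds $B_{32}$ to be cubic.

**No angular momentum.** Take $H=h_1\,\mathrm{diag}(1,-1,0)+h_2\,\mathrm{diag}(1,1,-2)$. Then $\delta\mathcal J_i=0$, but

$$
\psi=-\frac9{10}\,r^2\,\hat n_1\hat n_2\hat n_3\int\dot h_1h_2\,dv .
$$

Quadratic magnetic memory therefore does not require net angular momentum. The cubic scaling seen in [9] is special to the packets used there.

## 5 Memory at Arbitrary Amplitude

We now drop assumptions 1–3 and take $n\ge2$. Consider one generator on which $R_{vv}\ge0$ and $\mu$ has finite positive limits $\mu_\pm$.

For two cuts $v_1<v_2$, let $e^{2\xi_i}$ be the eigenvalues of $q(v_1)^{-1}q(v_2)$, and let $\bar\xi$ be the mean of the $\xi_i$. Define

$$
L^2=\frac1n\sum_i(\xi_i-\bar\xi)^2,\qquad \tau=\kappa(v_2-v_1),\qquad \alpha=\frac1n\ln\frac{\mu_+}{\mu_-}.
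$$

In four dimensions, a ring of detectors becomes an ellipse with axis ratio $e^{2L}$.

Use $t=\kappa v$, shifted so that the interval is $[-\tau/2,\tau/2]$, with a prime for $d/dt$. Put $r=\mu^{1/n}$, $\vartheta=r'/r$ and $\hat\sigma=|\sigma|/(\kappa\sqrt n)$.

The path $q/r^2$ lies in the space of positive matrices, with line element $\|q^{-1/2}dq\,q^{-1/2}\|$. Its length is $2\sqrt n\int\hat\sigma\,dt$, and the distance between its ends is $2\sqrt n\,L$ [16]. Together with (2.2), this gives

$$
L\le\int\hat\sigma\,dt,\qquad \hat\sigma^2\le\vartheta-\vartheta^2-\vartheta'. \tag{5.1}
$$

The second inequality shows that $r$ is concave in $V=e^t\in(0,\infty)$. Being positive, it is nondecreasing, so $\vartheta\ge0$. Its tangent line at the first cut lies above it, so $r_-\le r(1-\vartheta)$ on that cut. Writing $\vartheta_{1,2}$ for the endpoint values, we get

$$
\vartheta_1<1,\qquad \vartheta_2\ge0,\qquad \int_{-\tau/2}^{\tau/2}\vartheta\,dt\le\alpha+\ln(1-\vartheta_1). \tag{5.2}
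$$

For $\nu>0$ define

$$
w_0=\tfrac12\Big(\nu+\sqrt{\nu^2+1-e^{-\tau}}\Big),\qquad
w=w_0+\frac{e^{-\tau/2}}{2w_0}\Big(\cosh\frac\tau2-\cosh t\Big),\qquad
\vartheta_*=\frac{w+w'-\nu}{2w}.
$$

This has the form $w=c_1-c_2\cosh t$, with $c_1=\nu+1/(2w_0)$ and $c_1^2-c_2^2=1+\nu^2$. Since $w^2+w'^2-2ww''=c_1^2-c_2^2$, direct substitution gives

$$
\vartheta_*-\vartheta_*^2-\vartheta_*'=\frac1{4w^2},\qquad
\vartheta_*(\tau/2)=0,\qquad
\vartheta_*(-\tau/2)=1-\frac\nu{w_0}.
$$

Use $\hat\sigma\le w\hat\sigma^2+1/(4w)$ in (5.1), integrate by parts, and apply (5.2):

$$
\begin{aligned}
L&\le w_0(\vartheta_1-\vartheta_2)+\int\Big[\nu\vartheta+w(2\vartheta_*\vartheta-\vartheta^2)+\frac1{4w}\Big]dt\\
&\le\nu\alpha+\big[w_0\vartheta_1+\nu\ln(1-\vartheta_1)\big]+\int\Big[w\vartheta_*^2+\frac1{4w}\Big]dt .
\end{aligned} \tag{5.3}
$$

The first bracket in the last line is largest at $\vartheta_1=1-\nu/w_0$.

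Every step is an equality for the following vacuum profile. On the interval, take $\vartheta=\vartheta_*$ and $\hat\sigma=1/(2w)$ with fixed polarization. Take $r$ linear in $V$ before the interval and constant after it. This profile has $L=\int dt/(2w)$ and $\alpha=\ln(w_0/\nu)+\int\vartheta_*\,dt$, which evaluate to

$$
L_\nu=\frac1{\sqrt{1+\nu^2}}\,\operatorname{arsinh}\frac{\sqrt{1+\nu^2}\,\sinh(\tau/2)}{w_0},\qquad
\alpha_\nu=\frac\tau2-\nu L_\nu+\ln\frac{w_0}\nu. \tag{5.4}
$$

The maximum of the right side of (5.3) is therefore $\nu\alpha+L_\nu-\nu\alpha_\nu$.

The profile occurs on the surface $U=0$, $V>0$ of the vacuum plane wave

$$
ds^2=2\,dV\,dU+r^2\sum_ie^{2k_i\int\hat\sigma\,dt}\,dx_i^2,\qquad \sum_ik_i=0,\quad \sum_ik_i^2=n,
$$

with the $x_i$ periodic. Smoothing $\hat\sigma$ and solving (2.2) backward gives smooth examples arbitrarily close to it. Finally, $\alpha_\nu\to\infty$ as $\nu\to0$ and $\alpha_\nu\to0$ as $\nu\to\infty$, so every $\alpha>0$ occurs.

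**Theorem 3.** *Under the null energy condition, for every $\nu>0$,*

$$
L\le L_\nu+\nu\,(\alpha-\alpha_\nu). \tag{5.5}
$$

*For each $\tau$, the curve $(\alpha_\nu,L_\nu)$ gives the supremum of the distortion at given area growth, even among vacuum null hypersurfaces.*

Letting $\nu\to0$ gives a bound that holds however much the area grows:

$$
\cosh^2L\le e^{\kappa(v_2-v_1)}. \tag{5.6}
$$

In other variables, this limiting case is Hildebrand's inequality between centro-affine length and Hilbert distance [17]. We have not found the area-dependent bound (5.5) in the literature.

In four dimensions, (5.6) says that producing an axis ratio $X$ takes an advanced time of at least $\kappa^{-1}\ln[(X+1)^2/4X]$.

## 6 Discussion

At leading order, the memory of a non-extremal horizon is determined by two absorbed fluxes, one scalar and one vector. They fix the final parameters, the superrotation and the supertranslation. This removes the small-$\kappa$ expansion of [5], extends [8] to rotating holes and to wave-sourced memory, and accounts quantitatively for the leading magnetic memory found in [9]. The superrotation is in general not holomorphic, because a holomorphic one produces no trace-free memory.

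The results have limits. Theorems 1 and 2 assume that the hole settles down and that the solution is smooth in the amplitude. We have not derived these properties from initial data. Theorem 3 needs no smallness, but its sharpness concerns a single generator. We do not claim that the optimal profile occurs on a hole settling to Kerr. Extremal horizons are not covered, since (3.1) requires $\kappa>0$.

## Appendix A: Flux of Quadrupolar Waves

The covector (3.3) is invariant under a constant rescaling of $q$ and $h$. We therefore work on the unit sphere $\gamma_{AB}$, in an oriented orthonormal frame. Put $\eta=h_{11}+ih_{12}$ and $j=\mathrm{Im}(\dot{\bar\eta}\,\eta)$.

The symmetric part of the matrix $\dot hh$ is a total $v$-derivative, and its antisymmetric part is $j\,\epsilon_{AB}$. Hence

$$
J_C=\frac12\int dv\,\big[\mathrm{Re}(\dot{\bar\eta}\,D_C\eta)-\epsilon_{BC}D^Bj\big].
$$

Using $[D_1,D_2]\eta=-2i\eta$,

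$$
\mathrm{curl}\,J=\int dv\,\Big[\frac12\mathrm{Re}\big(D_1\dot{\bar\eta}\,D_2\eta-D_2\dot{\bar\eta}\,D_1\eta\big)+j-\frac12D^2j\Big]. \tag{A.1}
$$

For quadrupolar waves, $h_{AB}=H_{AB}+\frac12\gamma_{AB}H_{\hat n\hat n}$. With $N_A=H_{\hat nA}$,

$$
D_Ch_{AB}=\gamma_{AB}N_C-\gamma_{CA}N_B-\gamma_{CB}N_A .
$$

Thus $D_1\eta=-(N_1+iN_2)$ and $D_2\eta=iD_1\eta$. Define

$$
Q=\hat n\cdot(\dot H\hat n\times H\hat n)=\dot N_1N_2-\dot N_2N_1,\qquad A=\epsilon_{ijk}\hat n_i(\dot HH)_{jk}.
$$

The first term in (A.1) is $-Q$. Splitting $\dot HH$ into tangential and radial parts gives $j=\frac12(A-Q)$.

The function $A$ is a pure dipole. Averaging $\hat n_iQ$ over the sphere shows that $Q=A/5+Q_3$, with $Q_3$ a pure octupole. Therefore

$$
\mathrm{curl}\,J=\int dv\,\Big(\frac35A-\frac92Q_3\Big).
$$

The dipole gives $\delta\mathcal J_i=-\frac{r^2}{8\pi}\int\hat n_i\,\mathrm{curl}\,J\,d\Omega$ by (3.6). The octupole gives $J^B_3=\frac38\int Q_3\,dv$. Inserting the latter in (4.7) yields (4.8).
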